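\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\BL}{\boldsymbol L}
\newcommand{\Be}{\boldsymbol e}
\newcommand{\mn}{\mathfrak n}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{Lower bounds for estimating norms of a probability density:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax lower bounds of Goldenshluger and
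Lepski for the $\bL_p$--norm of a density in an anisotropic Nikolskii class. It covers
integer and non--integer $p>1$ and all zones of the parameters. A union bound on hidden
labels replaces the analysis of the likelihood ratio, and one trigonometric formula gives
the prior measures. For non--integer $p$ the argument also improves the logarithmic factors
and proves a conjecture of these authors on inconsistency. The original statements assert
that the constant does not depend on the radii of the class. We prove this outside a short
list of cases, give an explicit constant in those cases, and show that each of them
contains a counterexample to the assertion.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be a sample from an unknown density $f$ on $\bR^d$, and fix $p>1$.
The quantity to be estimated is $\|f\|_p$. The difficulty of this task on a set $\cF$ of
densities is measured by the minimax risk
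\[
\cR_n[\cF]:=\inf_{\widetilde F}\sup_{f\in\cF}
\Big(\bE_f\big[\widetilde F-\|f\|_p\big]^2\Big)^{1/2},
\]
where $\widetilde F$ runs over all measurable functions of the sample.

Lower bounds for norms based on two priors with common moments originate in the work of
Lepski, Nemirovski and Spokoiny \cite{LNS} on the white noise model; see also \cite{CL}.
There a product prior leads to a product distribution of the data. This fails in the
density model, since the total mass and the sample size are both fixed.

Two ways around this obstacle are in use. Goldenshluger and Lepski \cite{GL}, whose results
are our subject, enclose the likelihood between two expressions of product form and study
the ratio of the resulting products; see also \cite{CGL}. The other way is Poissonization.
It is standard for discrete distributions \cite{RRSS,JVHW,WY,AOST}, and these techniques
were carried over to the entropy of a density in \cite{HJWW}. It requires a passage to
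functions whose mass is only close to one, a comparison of Poisson mixtures, and a return
to the original model. In both approaches the priors usually come from duality with best
polynomial approximation, combined with a lower bound of Bernstein's type.

The purpose of this paper is to prove Theorems~1 and~2 of \cite{GL} without any of these
steps. (Statement numbers and comments refer to the arXiv version of \cite{GL}.) The proof
rests on two observations. First, the densities used in \cite{GL} are mixtures with
\emph{fixed} weights, in which each component is an affine function of a \emph{single}
parameter. Unless some component is drawn $s$ times or more, two product priors with the
same moments below order $s$ therefore produce exactly the same distribution of the data.
Second, such priors can be written down: they are images of densities proportional to
$J(t)(1\pm\cos Kt)$, where $J$ is a power of the Fej\'er kernel.

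Section~\ref{sec:results} states the bounds for norms. Section~\ref{sec:general} describes
the part of the argument that applies to any functional. The proofs are in
Sections~\ref{sec:proofs} and~\ref{sec:proofs-general}. The Appendix contains the
counterexamples and is not used in the proofs.

\section{Lower bounds for the $\bL_p$--norm}\label{sec:results}

Write $\Be_1,\ldots,\Be_d$ for the coordinate vectors. Put
$\Delta_{u,j}G(x):=G(x+u\Be_j)-G(x)$, and let $\Delta^k_{u,j}$ be the $k$-th iterate of
this operator.

\begin{definition}
Let $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$. The Nikolskii class
$\bN_{\vec r,d}(\vec\beta,\vec L)$ consists of the functions $G$ such that, for each
$j=1,\ldots,d$ and some integer $k_j>\beta_j$,
\[
\|G\|_{r_j}\le L_j,\qquad
\|\Delta^{k_j}_{u,j}G\|_{r_j}\le L_j|u|^{\beta_j}\quad\forall u\in\bR .
\]
\end{definition}

Fix $Q>0$ and $q$ with $p\vee\max_jr_j\le q\le\infty$. Let $\cF$ be the set of probability
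densities $f\in\bN_{\vec r,d}(\vec\beta,\vec L)$ with $\|f\|_q\le Q$. We assume that
$L_j\ge1$ whenever $r_j=1$, since otherwise $\cF$ is empty. With $z':=(1-1/z)^{-1}$, set
\begin{gather*}
\frac1\beta:=\sum_{j=1}^d\frac1{\beta_j},\qquad
\frac1\omega:=\sum_{j=1}^d\frac1{\beta_jr_j},\qquad
\BL:=\prod_{j=1}^dL_j^{1/\beta_j},\qquad
\tau(z):=1-\frac1\omega+\frac1{\beta z},\\
\gamma:=\frac{1-1/p}{\tau(1)},\qquad
\rho:=\Big(Q^{q'}\wedge\min_{j:\,r_j>1}L_j^{r_j'}\Big)^{\tau(1)},\qquad
\lambda:=\Big(1\wedge\frac{\rho}{\BL}\Big)^{\gamma}.
\end{gather*}
Note that $\tau(1)\ge1$. The letters $c,c_1,C_0$ stand for positive constants that depend
on $p,q,\vec\beta,\vec r$ only, and in particular not on $\vec L$ or $Q$. The value of $c$
may change from line to line.

\subsection{Integer $p$}

Let $\phi_n:=\BL^\gamma n^{-(\theta\wedge\frac12)}$, where
\[
\theta:=\begin{cases}
\frac1{\tau(1)}, & \tau(p)\ge1;\\[1mm]
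\frac{1/p-1/q}{1-1/q-(1-1/p)\tau(q)}, & \tau(p)<1,\ \tau(q)<0;\\[1mm]
\frac{\tau(p)}{\tau(1)}, & \tau(p)<1,\ \tau(q)\ge0.
\end{cases}
\]
Here and below, the three lines are called the first, second and third zone.

\begin{theorem}\label{th:1}
For every integer $p\ge2$,
\[
\liminf_{n\to\infty}\phi_n^{-1}\cR_n[\cF]\ge c\lambda .
\]
The factor $\lambda$ can be dropped except in two cases:
{\rm(a)} $\tau(p)<1$ and $\tau(q)\le0$; {\rm(b)} $\theta>1/2$.
\end{theorem}

\subsection{Non--integer $p$}

Now let $\phi_n:=\BL^\gamma n^{-\vartheta}(\ln n)^{\vartheta^*-2p}$, where
\[
\begin{array}{lll}
\vartheta:=\frac12\wedge\gamma, & \vartheta^*:=\frac{2(1-1/p)-\tau(p)}{\tau(1)},
 & \text{if }\tau(p)\ge1-1/p;\\[2mm]
\vartheta:=\frac{1/p-1/q}{1-1/q-\tau(q)}, & \vartheta^*:=\vartheta,
 & \text{if }\tau(p)<1-1/p,\ \tau(q)<0;\\[2mm]
\vartheta:=\frac12\wedge\frac{\tau(p)}{\tau(1)}, & \vartheta^*:=2p,
 & \text{if }\tau(p)<1-1/p,\ \tau(q)\ge0.
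\end{array}
\]

\begin{theorem}\label{th:2}
For every non--integer $p>1$,
\[
\liminf_{n\to\infty}\phi_n^{-1}\cR_n[\cF]\ge c\lambda .
\]
The factor $\lambda$ can be dropped except in two parts of the third zone:
{\rm(a)} $\tau(q)=0$; {\rm(b)} $\tau(p)/\tau(1)>1/2$. In the first two zones the limit is
infinite; more precisely, for all large $n$,
\begin{equation}\label{eq:better}
\cR_n[\cF]\ge c\lambda\BL^\gamma\Big(\frac{\ln n}{n}\Big)^{\vartheta}(\ln n)^{-2}.
\end{equation}
\end{theorem}

1. The sequences $\phi_n$ and the range of parameters are those of
\cite[Theorems 1 and 2]{GL}. There the factor $\lambda$ is omitted in cases (a) and (b) as
well, and in that form the statements are false. For instance, if $q=p$ and $\tau(p)=0$,
then $\phi_n=\BL^\gamma$ can be arbitrarily large, while the estimator $\widetilde F=0$
has risk at most $Q$. The Appendix shows that none of the four exceptions can be deleted.
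They concern only the constant: $\lambda$ does not depend on $n$, and it is bounded away
from zero when $\vec L$ ranges over a compact subset of $(0,\infty)^d$.

\smallskip
2. If $q=p$ and $\tau(p)\le0$, the proof gives $\cR_n[\cF]\ge c\lambda\BL^\gamma$ for all
$n$, so no estimator is uniformly consistent. For non--integer $p$ and $\tau(p)<0$ this was
conjectured in the comments following Theorem~2 of \cite{GL}.

\section{Lower bounds for general functionals}\label{sec:general}

\subsection{The family of densities and the priors}

Let $f_0,\Lambda_1,\ldots,\Lambda_M$ be arbitrary probability densities, and let
$a\in(0,1]$. Consider the densities
\begin{equation}\label{eq:family}
f_w:=(1-a)f_0+\frac aM\sum_{m=1}^M\big[w_m\Lambda_m+(1-w_m)f_0\big],\qquad w\in[0,1]^M .
\end{equation}
For a probability measure $\pi$ on $[0,1]$ put $e_\pi(z):=\int y^z\pi(\rd y)$. Let $P_\pi$
be the distribution of a sample of size $n$ from $f_w$ when $w$ is first drawn from
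$\pi^{\otimes M}$. We say that $\mu$ and $\nu$ \emph{agree below order $s$} if
$e_\mu(k)=e_\nu(k)$ for $k=0,\ldots,s-1$. Finally,
$\TV(P,P'):=\sup_E|P(E)-P'(E)|$.

\subsection{Main inequality}

\begin{theorem}\label{th:3}
If $\mu$ and $\nu$ agree below order $s\ge1$, then
\[
\TV(P_\mu,P_\nu)\le M\binom ns\Big(\frac aM\Big)^s .
\]
\end{theorem}

The passage from total variation to risk is the usual method of two fuzzy hypotheses
\cite[Section 2.7.4]{Tsy}. We use it in the following form.

\begin{lemma}\label{lem:fuzzy}
Let $\Psi$ be a functional on a set $\bF$ of densities. Suppose that for some
$\psi\in\bR$, $\Delta>0$ and $\eta\ge0$,
\[
\mu^{\otimes M}\{f_w\in\bF,\ \Psi(f_w)\ge\psi+\Delta\}\ge1-\eta,\qquad
\nu^{\otimes M}\{f_w\in\bF,\ \Psi(f_w)\le\psi-\Delta\}\ge1-\eta .
\]
Then every estimator $\widetilde\Psi$ satisfies
\[
\sup_{f\in\bF}\bE_f\big[\widetilde\Psi-\Psi(f)\big]^2
\ge\tfrac12\Delta^2\big[1-2\eta-\TV(P_\mu,P_\nu)\big].
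\]
\end{lemma}

\subsection{Discussion}

\paragraph{Comparison with the original proof.}
The family \eqref{eq:family} is that of \cite{GL}, with $a/M=A\boldsymbol\sigma$ in their
notation. Only the grouping of the terms is different. Theorem~\ref{th:3} and
Lemma~\ref{lem:fuzzy} take the place of Theorem~4 and Corollaries~3 and~4 of that paper.
Under the conditions of those corollaries our bound, with $s=2r+1$ and $s=t$ respectively,
is at most $e^r(e\varkappa_1/2)^{2r+1}$ and $\varkappa_1^t/t!$, where $\varkappa_1$ is a
small constant. Their additional restriction
$A\boldsymbol\sigma\sqrt M\le\varkappa_0n^{-1/2}$ is not needed.

\paragraph{Origin of the ideas.}
Moment matching comes from \cite{LNS}. Anisotropic bumps accompanied by a very flat
density $f_0$ come from \cite{GL14,GL}. The principle that moments of order $s$ can be seen
only through $s$-fold collisions is well known in distribution testing; see \cite{RRSS}.
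Conditioning on cells whose probabilities do not depend on the parameter is used in
\cite{BM,RTLV}. Our step is to apply it to hidden labels rather than to regions of the
sample space. Powers of the Fej\'er kernel go back to Jackson, and Fourier coefficients of
constant sign are a classical source of lower bounds in approximation theory; see, e.g.,
\cite{NR}. None of these works is needed to follow the proofs.

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proofs}

\subsection{Notation}

Put
\[
\kappa:=\frac{1/p-1/q}{1-1/q},\qquad
\delta:=\frac{\tau(q)}{1-1/q},\qquad
\Phi(a,M):=a^\kappa\Big(\rho\wedge\frac{\BL a^\delta}{M}\Big)^\gamma .
\]
The following identities, in which $1/\infty=0$, follow directly from the definitions:
\begin{equation}\label{eq:identities}
\kappa=\frac1p-\frac{1-1/p}{q-1},\qquad
\delta=1-\frac1\omega+\frac{\tau(1)}{q-1},\qquad
\kappa+\gamma\delta=\frac{\tau(p)}{\tau(1)} .
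\end{equation}
For the last one, note that $\tau(z)$ is affine in $1/z$ and $1/p=\kappa+(1-\kappa)/q$.
We also write
\[
|w|_p:=\Big(\frac1M\sum_{m=1}^Mw_m^p\Big)^{1/p},\qquad
D(\mu,\nu):=\big|e_\mu(p)^{1/p}-e_\nu(p)^{1/p}\big| .
\]

\subsection{Placing the family in the class}

\begin{lemma}\label{lem:class}
For any $a\in(0,1]$ and $M\ge1$ there is $H\ge c\,\Phi(a,M)$ with the following property.
For every $\varepsilon>0$ the densities $f_0,\Lambda_1,\ldots,\Lambda_M$ can be chosen so
that
\[
f_w\in\cF\quad\text{and}\quad\big|\,\|f_w\|_p-H|w|_p\big|\le\varepsilon
\qquad\forall w\in[0,1]^M .
\]
\end{lemma}

\begin{proof}
$1^0$. Fix a smooth probability density $\Lambda$ supported in $(0,1)^d$, and let
$k_j:=\lfloor\beta_j\rfloor+1$. Given a height $A>0$ and widths $\sigma_j>0$ with
$\prod_j\sigma_j=a/(MA)$, set
\[
\Lambda_m(x):=\frac{MA}{a}\,\Lambda(x/\vec\sigma-m\Be_1),\qquad
g_w:=\frac aM\sum_{m=1}^Mw_m\Lambda_m,\qquad
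N_z:=A^{1-1/z}a^{1/z},
\]
where $x/\vec\sigma$ is taken coordinatewise. The bumps have disjoint supports of total
volume at most $a/A$. Also
$\|\Delta^k_{u,j}g\|_z\le2^k\|g\|_z\wedge|u|^k\|\partial_j^kg\|_z$ for smooth $g$, and
$1\wedge y^{k_j}\le y^{\beta_j}$ for $y\ge0$. Hence, for all $z\in[1,\infty]$,
\begin{equation}\label{eq:bumps}
\|g_w\|_z\le C_0N_z,\qquad
\|\Delta^{k_j}_{u,j}g_w\|_z\le C_0N_z|u/\sigma_j|^{\beta_j}.
\end{equation}
Moreover, $\|g_w\|_p=H|w|_p$ with $H:=\|\Lambda\|_pN_p$.

$2^0$. Choose
\[
A:=c_1\big(\rho\wedge\BL a^\delta/M\big)^{1/\tau(1)}a^{-1/(q-1)} .
\]
Then $N_p=c_1^{1-1/p}\Phi(a,M)$ by \eqref{eq:identities}. Since $a\le1$, for $1<z\le q$ we
have $N_z\le(c_1\rho^{1/\tau(1)})^{1/z'}$. For small $c_1$ the definition of $\rho$ thus
gives $\|g_w\|_q\le Q/2$, and $\|g_w\|_{r_j}\le L_j/2$ whenever $r_j>1$.

Next, let $\sigma_j^0:=(2C_0N_{r_j}/L_j)^{1/\beta_j}$. By \eqref{eq:identities}, for small
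$c_1$,
\[
\frac{MA}{a}\prod_{j=1}^d\sigma_j^0
=(2C_0)^{1/\beta}\frac{MA^{\tau(1)}}{\BL a^{1-1/\omega}}
\le(2C_0)^{1/\beta}c_1^{\tau(1)}\le1 .
\]
So there are widths $\sigma_j\ge\sigma_j^0$ with the required product. For them
\eqref{eq:bumps} yields $\|\Delta^{k_j}_{u,j}g_w\|_{r_j}\le\frac12L_j|u|^{\beta_j}$.

$3^0$. Let $f_0(x):=R^{-d}\Lambda(x/R)$. This is a single bump, so \eqref{eq:bumps} applies
to it with $a=M=1$, $A=R^{-d}$ and $\sigma_j=R$. As $R\to\infty$, the quantities
$\|f_0\|_z$, $z>1$, and $\sup_u|u|^{-\beta_j}\|\Delta^{k_j}_{u,j}f_0\|_{r_j}$ therefore
tend to zero. Since $f_w=g_w+(1-\int g_w)f_0$ and $0\le\int g_w\le1$, the lemma follows for
large $R$ from the triangle inequality. If $r_j=1$, the one remaining condition is
$\|f_w\|_1=1\le L_j$, which holds by assumption.
\end{proof}

\subsection{Key proposition}

\begin{proposition}\label{prop:key}
Let $a,M,\mu,\nu$ be such that $\TV(P_\mu,P_\nu)\le1/2$ for every choice of the densities
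in \eqref{eq:family}. Suppose that $D:=D(\mu,\nu)>0$, and that either $M(D/4)^{2p}\ge8$ or
$\mu$ and $\nu$ are point masses. Then
\[
\cR_n[\cF]\ge c\,D\,\Phi(a,M).
\]
\end{proposition}

\begin{proof}
Take the family of Lemma~\ref{lem:class} with $\varepsilon=HD/8$. For $\pi\in\{\mu,\nu\}$,
the bound $|x^{1/p}-y^{1/p}|\le|x-y|^{1/p}$ and Chebyshev's inequality give
\[
\pi^{\otimes M}\Big\{\big||w|_p-e_\pi(p)^{1/p}\big|>D/4\Big\}
\le\frac{\Var_\pi(w_1^p)}{M(D/4)^{2p}}\le\frac18 .
\]
Outside this event $\|f_w\|_p$ lies within $3HD/8$ of $He_\pi(p)^{1/p}$. The two centres
are at distance $HD$. Apply Lemma~\ref{lem:fuzzy} with $\psi$ their midpoint,
$\Delta=HD/8$ and $\eta=1/8$, exchanging $\mu$ and $\nu$ if necessary.
\end{proof}

\subsection{Construction of the priors}

\begin{proposition}\label{prop:priors}
{\rm(i)} If $p$ is an integer, there are $\mu,\nu$ that agree below order $p$ and satisfy
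$D(\mu,\nu)\ge c$.

{\rm(ii)} If $p$ is not an integer, then for every $s\ge1$ there are $\mu,\nu$ that agree
below order $s$ and satisfy $D(\mu,\nu)\ge cs^{-2}$.
\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $t\in[0,2\pi]$, and put
$x(t):=\sin^2(t/2)$ and $\alpha_k:=\langle x^p\cos kt\rangle$. The function
$\sin^{2p+1}(t/2)\cos((k+\frac12)t)$ vanishes at $0$ and $2\pi$, and its derivative is
$\frac12x^p[(p-k)\cos kt+(p+k+1)\cos(k+1)t]$. Therefore
\begin{equation}\label{eq:rec}
\alpha_{k+1}=\frac{k-p}{k+1+p}\,\alpha_k,\qquad\alpha_0>0 .
\end{equation}

Let $K\ge s$ be integers, and let $J(t)=\sum_kb_ke^{ikt}$ be a nonzero, nonnegative, even
trigonometric polynomial of degree at most $K-s$. Define $\mu$ and $\nu$ as the images
under $t\mapsto x(t)$ of the measures
\[
\frac{J(t)(1\pm\cos Kt)}{2\pi b_0}\,\rd t,\qquad t\in[0,2\pi].
\]
For $0\le j<s$ the polynomial $x^jJ$ has degree less than $K$, so it is orthogonal to
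$\cos Kt$. Hence $\mu$ and $\nu$ are probability measures that agree below order $s$. Their
$p$-th moments are $(U\pm V)/b_0$, where
\[
U:=\langle x^pJ\rangle,\qquad V:=\langle x^pJ\cos Kt\rangle=\sum_kb_k\alpha_{K+k}.
\]
As $|V|\le U$, the mean value theorem gives
\begin{equation}\label{eq:gap}
D(\mu,\nu)\ge p^{-1}b_0^{-1/p}\,|V|\,U^{1/p-1}.
\end{equation}

(i) Take $J=1$ and $K=s=p$. Then $V=\alpha_p\ne0$ by \eqref{eq:rec}.

(ii) By \eqref{eq:rec}, no $\alpha_k$ vanishes, and those with $k>p$ have a common sign.
Since $\alpha_{k+1}/\alpha_k=1-(2p+1)/k+O(k^{-2})$, we have $|\alpha_k|\ge ck^{-2p-1}$ for
$k\ge1$. The Fej\'er kernel
\[
F(t):=\Big(\frac{\sin(st/2)}{s\sin(t/2)}\Big)^2=\sum_{|k|<s}\frac{s-|k|}{s^2}\,e^{ikt}
\]
satisfies $0\le F\le F(0)=1$, $\langle F\rangle=1/s$ and $xF\le s^{-2}$. Take
$\ell:=\lceil p\rceil+1$, $J:=F^\ell$ and $K:=(\ell+1)s$. Then $b_k\ge0$ and
$\sum_kb_k=J(0)=1$. So $V$ is a weighted average of numbers $\alpha_j$ with
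$p<j\le(2\ell+1)s$. Consequently,
\[
|V|\ge cs^{-2p-1},\qquad
U\le\langle(xF)^pF\rangle\le s^{-2p-1},\qquad
b_0\le\langle F\rangle=1/s,
\]
and \eqref{eq:gap} gives $D(\mu,\nu)\ge cs^{-2}$.
\end{proof}

\subsection{One bump: the third zone and the parametric rate}

Let $M=s=1$ and $a=1/(2n)$, and let $\mu,\nu$ be the point masses at $1$ and $0$. Then
$D=1$, and $\TV(P_\mu,P_\nu)\le1/2$ by Theorem~\ref{th:3}. Proposition~\ref{prop:key} gives
\[
\cR_n[\cF]\ge c\,(2n)^{-\kappa}\big(\rho\wedge\BL(2n)^{-\delta}\big)^\gamma .
\]
If $q=p$ and $\tau(p)\le0$, then $\kappa=0$ and $\delta\le0$, which proves comment~2 of
Section~\ref{sec:results}. If $\tau(q)\ge0$, then $\delta\ge0$, and \eqref{eq:identities}
yields
\begin{equation}\label{eq:zone3}
\cR_n[\cF]\ge c\lambda\BL^\gamma n^{-\tau(p)/\tau(1)} .
\end{equation}
When $\tau(q)>0$, we have $\BL(2n)^{-\delta}\le\rho$ for large $n$, so $\lambda$ can be
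dropped.

Now let $M=a=1$, and let $\mu,\nu$ be the point masses at $\frac12+D$ and $\frac12$, where
$D=1/(4\sqrt n)$. The $\chi^2$--divergence of $f_{1/2+D}$ from $f_{1/2}$ equals
$2D^2\int(\Lambda_1-f_0)^2/(\Lambda_1+f_0)\le4D^2$. Thus
$\TV(P_\mu,P_\nu)\le\frac12[(1+4D^2)^n-1]^{1/2}\le\frac12$, and
Proposition~\ref{prop:key} gives, in all zones,
\begin{equation}\label{eq:param}
\cR_n[\cF]\ge c\lambda\BL^\gamma n^{-1/2}.
\end{equation}

\subsection{Many bumps: the first two zones}

Put
\[
(s,\mn,v):=\begin{cases}
\big(p,\ n,\ p'\big), & p\text{ integer},\\
\big(\lceil\ln 2n\rceil,\ n/\ln n,\ 1\big), & p\text{ non--integer},
\end{cases}
\]
and take $\mu,\nu$ from Proposition~\ref{prop:priors}. Then $D\ge c$ in the first case and
$D\ge c(\ln n)^{-2}$ in the second. Let $a=\mn^{-b}$ with a fixed $b\in[0,1)$, and let
$M:=\lceil e^2(\mn a)^v\rceil$.

Since $M$ exceeds a positive power of $n$, we have $M(D/4)^{2p}\ge8$ for large $n$. For
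integer $p$ the bound of Theorem~\ref{th:3} is at most $(na)^pM^{1-p}/p!\le1/2$. For
non--integer $p$ and large $n$ we have $M\le n$, so the bound is at most
$M[ena/(sM)]^s\le Me^{-s}\le1/2$. As $M\le9(\mn a)^v$, Proposition~\ref{prop:key} shows
that for large $n$
\[
\cR_n[\cF]\ge c\,D\,a^\kappa\big(\rho\wedge\BL a^{\delta-v}\mn^{-v}\big)^\gamma .
\]
The choice $b=0$ gives, for large $n$,
\begin{equation}\label{eq:zone1}
\cR_n[\cF]\ge c\,D\,\BL^\gamma\mn^{-v\gamma}.
\end{equation}
If $\tau(q)<0$, we may take $b=v/(v-\delta)\in(0,1)$. Then $a^{\delta-v}\mn^{-v}=1$, and
\begin{equation}\label{eq:zone2}
\cR_n[\cF]\ge c\,D\,\lambda\BL^\gamma\mn^{-\kappa b},\qquad
\kappa b=\frac{1/p-1/q}{1-1/q-\tau(q)/v}.
\end{equation}

\subsection{Completion of the proofs}

Let $p$ be an integer. The exponents in \eqref{eq:zone1}, \eqref{eq:zone2} and
\eqref{eq:zone3} are the three values of $\theta$. These bounds prove Theorem~\ref{th:1}
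when $\theta\le1/2$, and \eqref{eq:param} proves it when $\theta>1/2$.

Let $p$ be a non--integer. In the third zone Theorem~\ref{th:2} follows in the same way
from \eqref{eq:zone3} and \eqref{eq:param}. In the second zone \eqref{eq:better} is
\eqref{eq:zone2}. In the first zone it follows from \eqref{eq:zone1} if $\gamma\le1/2$, and
from \eqref{eq:param} otherwise. In both of these zones
$\vartheta^*-\vartheta\le\gamma\le1-1/p<2p-2$, so \eqref{eq:better} implies
$\phi_n^{-1}\cR_n[\cF]\to\infty$. \qed

\section{Proofs of Theorem \ref{th:3} and Lemma \ref{lem:fuzzy}}\label{sec:proofs-general}

\subsection{Proof of Theorem \ref{th:3}}

By \eqref{eq:family}, the sample can be generated as follows. Independently of $w$, draw
i.i.d.\ labels $Z_1,\ldots,Z_n$, equal to $0$ with probability $1-a$ and to each of
$1,\ldots,M$ with probability $a/M$. Then draw $X_i$ from $f_0$ if $Z_i=0$, and from
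$w_m\Lambda_m+(1-w_m)f_0$ if $Z_i=m\ge1$.

Given the labels, the density of the sample is a polynomial in $w$ whose degree in $w_m$ is
at most $n_m:=\#\{i:Z_i=m\}$. If $n_m<s$ for all $m\ge1$, this polynomial has the same
integral under $\mu^{\otimes M}$ and $\nu^{\otimes M}$. The labels have the same
distribution under both priors. Hence
\[
\TV(P_\mu,P_\nu)\le\mathbb P\Big\{\max_{m\ge1}n_m\ge s\Big\}
\le M\binom ns\Big(\frac aM\Big)^s,
\]
by the union bound over $m$ and over the sets of $s$ observations. \qed

\subsection{Proof of Lemma \ref{lem:fuzzy}}

Let $R^2$ be the supremum in the statement. By Markov's inequality, each of
$P_\mu\{\widetilde\Psi<\psi\}$ and $P_\nu\{\widetilde\Psi\ge\psi\}$ is at most
$\eta+R^2/\Delta^2$. Their sum is at least $1-\TV(P_\mu,P_\nu)$. \qed

\section{Appendix: the exceptions cannot be deleted}

For each exception in Theorems~\ref{th:1} and~\ref{th:2} we give parameters for which
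$\limsup_n\phi_n^{-1}\cR_n[\cF]\to0$ as the radius grows. We do not claim this for all
parameters covered by the exceptions, nor that $\lambda$ is the best possible factor.

Throughout, $d=1$, $Q=1$ and $L\ge1$, so that $\BL=L^{1/\beta}$. Constants $C$ do not
depend on $L$. If $u=\pi/(2T)$, then $|e^{iu\xi}-1|^2\ge2$ for $T\le|\xi|\le2T$. By
Plancherel's theorem, for every $k$ and $T>0$,
\begin{equation}\label{eq:shell}
\int_{T\le|\xi|\le2T}|\widehat f(\xi)|^2\rd\xi\le2\pi\,2^{-k}\|\Delta^k_uf\|_2^2 .
\end{equation}

\subsection{Case (a) of both theorems}

Let $q=p$, $r=1$ and $\beta=1-1/p$. Then $\tau(p)=\tau(q)=0$ and $\phi_n=L$, whereas
$\cR_n[\cF]\le1$.

\subsection{Cases (a) and (b) of Theorem \ref{th:1} for bounded densities}

Let $p=2$, $q=\infty$, $r=1$ and $0<\beta<2$. This is case (a) for $\beta\le1$ and case (b)
for $\beta>1$. Here $\phi_n=L^{1/(2\beta)}n^{-(\frac12\wedge\frac\beta{\beta+1})}$.

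For $f\in\cF$ we have
$\|\Delta_u^kf\|_2^2\le\|\Delta_u^kf\|_\infty\|\Delta_u^kf\|_1\le2^kL|u|^\beta$, so the
integral in \eqref{eq:shell} is at most $CLT^{-\beta}$. Summation over dyadic $T$ gives
$\|\Delta_uf\|_2^2\le CL|u|^\beta$. Let $f_h$ be obtained by averaging $f$ over the cells of
a grid of step $h$. Then
$\|f-f_h\|_2^2\le\sup_{|u|\le h}\|\Delta_uf\|_2^2\le CLh^\beta$.

Let $W$ be $h^{-1}$ times the proportion of pairs of observations that share a cell. It has
mean $\|f_h\|_2^2$. The variance formula for $U$--statistics gives
$\Var W\le C\|f_h\|_2^2[n^{-1}+(n^2h)^{-1}]$. Use the estimator $\sqrt W$, the inequality
$|\sqrt W-y|\le|W-y^2|/y$ with $y=\|f_h\|_2$, and $h=(Ln^2)^{-1/(\beta+1)}$. This yields
\[
\cR_n[\cF]\le C\big[L^{1/(2\beta+2)}n^{-\beta/(\beta+1)}+n^{-1/2}\big]
\le CL^{\frac1{2\beta+2}-\frac1{2\beta}}\phi_n .
\]

\subsection{Case (b) of Theorem \ref{th:2}}

Let $p>8$, $q=\infty$, $r=2$ and $\beta=3$. Then $\tau(1)=\frac76$,
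$\tau(p)=\frac56+\frac1{3p}<1-\frac1p$ and $\tau(q)=\frac56$. So we are in case (b), and
$\phi_n\ge L^{1/4}n^{-1/2}$.

Let $K$ be an even Schwartz function with $\widehat K=1$ on $[-1,1]$, and let
$K_h:=h^{-1}K(\cdot/h)$. For $f\in\cF$ put $t:=\|f\|_p\le1$ and $m:=\|f\|_\infty\le1$. By
\eqref{eq:shell} and dyadic summation, $\|f-K_h*f\|_2\le CLh^3$ and
$\|f-K_h*f\|_\infty\le CLh^{5/2}$. In particular, $m\le Ch^{-1/p}t+CLh^{5/2}$ for all
$h>0$. Making the last term equal to $m/2$, we get $(m/t)^p\le C(L/m)^{2/5}$.

Now let $h=n^{-1/4}$, $\epsilon=n^{-5/8}$, $\widetilde f:=n^{-1}\sum_iK_h(\cdot-X_i)$ and
$g:=\widetilde f-f$. Below, $O(\cdot)$ is uniform in $f\in\cF$ but may depend on $L$. The
bias satisfies $\|\bE g\|_p=O(\epsilon)$. Rosenthal's inequality states that
$\bE|\sum Y_i|^p\le C[(\sum\bE Y_i^2)^{p/2}+\sum\bE|Y_i|^p]$ for independent centred $Y_i$.
Apply it at each point and integrate. Since $\|f\|_{p/2}\le t^{1-1/(p-1)}\le t^{6/7}$, we
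obtain
\[
\big(\bE\|g\|_p^p\big)^{2/p}
=O\big(\epsilon^2+(nh)^{-1}t^{6/7}+(nh)^{-2+2/p}\big)
=O\big(\epsilon\,(t\vee\epsilon)\big).
\]
If $t\le\epsilon$, the risk of the estimator $\|\widetilde f\|_p$ is therefore
$O(\epsilon)$. If $t>\epsilon$, put $\chi:=(f/t)^{p-1}$. The second derivative of
$y\mapsto\|f+yg\|_p^2$ is at most $2(p-1)\|g\|_p^2$. With H\"older's inequality this gives
\[
0\le\|\widetilde f\|_p-t-\int\chi g\le\frac{(p-1)\|g\|_p^2}{2t}.
\]
The right side is $O(\epsilon)$ in quadratic mean. The term $\int\chi g$ has mean
$O(\epsilon)$, and its variance is at most
\[
Cn^{-1}m\|\chi\|_2^2\le Cn^{-1}m(m/t)^{p-2}\le CL^{2/5}n^{-1}.
\]
Hence $\limsup_n\phi_n^{-1}\cR_n[\cF]\le CL^{1/5-1/4}$.

\begin{thebibliography}{99}

\bibitem{AOST} J.~Acharya, A.~Orlitsky, A.~T.~Suresh and H.~Tyagi (2017). Estimating
R\'enyi entropy of discrete distributions. \emph{IEEE Trans. Inform. Theory} \textbf{63},
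38--56.

\bibitem{BM} L.~Birg\'e and P.~Massart (1995). Estimation of integral functionals of a
density. \emph{Ann. Statist.} \textbf{23}, 11--29.

\bibitem{CL} T.~T.~Cai and M.~G.~Low (2011). Testing composite hypotheses, Hermite
polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}
\textbf{39}, 1012--1041.

\bibitem{CGL} G.~Cleanthous, A.~G.~Georgiadis and O.~V.~Lepski (2024). Adaptive estimation
of $\bL_2$--norm of a probability density and related topics I. Lower bounds.
arXiv:2405.16515.

\bibitem{GL14} A.~Goldenshluger and O.~V.~Lepski (2014). On adaptive minimax density
estimation on $\bR^d$. \emph{Probab. Theory Related Fields} \textbf{159}, 479--543.

\bibitem{GL} A.~Goldenshluger and O.~V.~Lepski (2020). Minimax estimation of norms of a
probability density: I. Lower bounds. arXiv:2008.10979. Journal version: \emph{Bernoulli}
\textbf{28} (2022), 1120--1154.

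\bibitem{HJWW} Y.~Han, J.~Jiao, T.~Weissman and Y.~Wu (2020). Optimal rates of entropy
estimation over Lipschitz balls. \emph{Ann. Statist.} \textbf{48}, 3228--3250.

\bibitem{JVHW} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman (2015). Minimax estimation of
functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory} \textbf{61},
2835--2885.

\bibitem{LNS} O.~Lepski, A.~Nemirovski and V.~Spokoiny (1999). On estimation of the $L_r$
norm of a regression function. \emph{Probab. Theory Related Fields} \textbf{113}, 221--253.

\bibitem{NR} D.~J.~Newman and T.~J.~Rivlin (1976). Approximation of monomials by lower
degree polynomials. \emph{Aequationes Math.} \textbf{14}, 451--455.

\bibitem{RRSS} S.~Raskhodnikova, D.~Ron, A.~Shpilka and A.~Smith (2009). Strong lower
bounds for approximating distribution support size and the distinct elements problem.
\emph{SIAM J. Comput.} \textbf{39}, 813--842.

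\bibitem{RTLV} J.~Robins, E.~Tchetgen Tchetgen, L.~Li and A.~van der Vaart (2009).
Semiparametric minimax rates. \emph{Electron. J. Stat.} \textbf{3}, 1305--1321.

\bibitem{Tsy} A.~B.~Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}.
Springer, New York.

\bibitem{WY} Y.~Wu and P.~Yang (2016). Minimax rates of entropy estimation on large
alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}
\textbf{62}, 3702--3720.

\end{thebibliography}
\end{document}
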